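\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{bbm}
\usepackage[a4paper]{geometry}

\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator*{\slim}{s-lim}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand{\z}{\zeta}
\newcommand{\1}{\mathbbm{1}}
\newcommand{\TT}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\Om}{\boldsymbol\Omega}
\newcommand{\Sg}{{\sf S}}
\newcommand{\tc}{\mathfrak S_1}
\newcommand{\dm}{\,d{\mathbf m}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{cond}[theorem]{\bf Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

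\begin{document}

\title[Asymptotic completeness for Toeplitz operators]
{A short proof of asymptotic completeness for Toeplitz operators with piecewise continuous symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $T$ be a self-adjoint Toeplitz operator with a piecewise continuous symbol. By a theorem of Sobolev and Yafaev, the Hardy space splits into scattering channels: one for the smooth part of the symbol and one for each jump of the appropriate direction. We give a short proof of this theorem. Under the evolution generated by $T$, the shift operator converges to a unitary operator, and we show that the channels are its spectral subspaces. Their orthogonality and completeness then follow from the spectral theorem. We use neither eigenfunction expansions nor information on the spectral multiplicity. The argument also lowers the exponent of logarithmic continuity required at the jumps from $\rho>3/2$ to $\rho>1$.
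\end{abstract}

\maketitle

\section{Introduction}

\subsection{Basic notions}
Let $\PP$ be the orthogonal projection of $L^2(\TT)$ onto the Hardy space $\HH^2$ of the unit circle $\TT$. A function $a\in L^\infty(\TT)$ defines the Toeplitz operator
\[
T(a)f=\PP(af),\quad f\in\HH^2 .
\]
We are concerned with the behaviour of $e^{-iTt}$ for large $|t|$, where $T=T(\omega)$ and the symbol $\omega$ belongs to the following class.

\begin{cond}\label{cond}
The function $\omega$ is real-valued and non-constant. There is a finite set $\Sg\subset\TT$ such that $\omega\in\mathbb W^{2,1}_{\rm loc}(\TT\setminus\Sg)$ and $\omega$ has finite one-sided limits $\omega(\eta+0)$, $\omega(\eta-0)$ at every $\eta\in\Sg$.
\end{cond}

Such a symbol is bounded, and it is of class $C^1$ on $\TT\setminus\Sg$. We sort the points of the circle according to whether $\omega$ goes down or up there:
\begin{align*}
\Delta^{(\pm)}&=\{\z\in\TT\setminus\Sg:\ \pm\omega'(\z)<0\},\\
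\Sg^{(\pm)}&=\{\eta\in\Sg:\ \pm(\omega(\eta-0)-\omega(\eta+0))>0\}.
\end{align*}

The operator $T$ is compared with operators of two kinds. The first is the operator $\Om$ of multiplication by $\omega$ in $L^2(\TT)$. The second is attached to a jump $\eta$. Choose any point $\eta'\neq\eta$ and put
\begin{equation}\label{eq:model}
T_\eta=T(\omega_\eta),\qquad
\omega_\eta=\omega(\eta-0)\1_{(\eta',\eta)}+\omega(\eta+0)\1_{(\eta,\eta')}.
\end{equation}
The comparison with $T_\eta$ needs some one-sided regularity at $\eta$:
\begin{equation}\label{eq:log}
|\omega(\eta e^{ix})-\omega(\eta+0)|+|\omega(\eta e^{-ix})-\omega(\eta-0)|
=O(|\ln x|^{-\rho}),\quad x\downarrow0 .
\end{equation}

\subsection{Earlier results}
A.~V.~Sobolev and D.~Yafaev \cite[Sect.~5.3]{SY} proved that, if \eqref{eq:log} holds on $\Sg^{(\pm)}$ with $\rho>3/2$, then the corresponding wave operators exist and
\begin{equation}\label{eq:intro}
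\Ran W_\pm(T,\Om;\PP)\oplus\bigoplus_{\eta\in\Sg^{(\pm)}}\Ran W_\pm(T,T_\eta)=\HH^2 .
\end{equation}
To our knowledge, theirs is the only proof of this result. For the smooth part of the symbol it uses the trace class method and Peller's criterion for Hankel operators. For the jumps it uses the explicit diagonalization of $T_\eta$ and estimates of the resulting oscillatory integrals. These estimates yield the existence of $W_\pm(T,T_\eta)$, by Cook's method, and the orthogonality of the channels. Equality in \eqref{eq:intro} is then obtained by comparing spectral multiplicities away from critical values and thresholds. This last step rests on the spectral representation of $T$, which goes back to M.~Rosenblum \cite{Ros2} and is developed in the companion paper \cite{SY2}.

Our aim is to prove the whole theorem directly, and for all $\rho>1$. We take from the literature two classical results, both of which are also used in \cite{SY}: Pearson's trace class theorem and the absolute continuity of $T$. No operator is diagonalized, not even $T_\eta$.

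\subsection{Analytic background}
Consider the upper sign. The shift $V=T(\z)$ commutes with $T$ up to rank one. As a consequence, the limit
\[
U=\slim_{t\to+\infty}e^{iTt}Ve^{-iTt}
\]
exists and is unitary. Its spectral measure $E_U$ records where on the circle the function $e^{-iTt}f$ ends up. We show that \eqref{eq:intro} is the decomposition
\[
E_U(\TT\setminus\Sg)+\sum_{\eta\in\Sg}E_U(\{\eta\})=I .
\]
This amounts to three statements.
\begin{enumerate}[\rm(i)]
\item If $\eta\in\Sg\setminus\Sg^{(+)}$, then $E_U(\{\eta\})=0$. To see this, we test the equation $(T-z)u=g$ against $bu$ with a suitable analytic function $b$.
\item The range of $E_U(\TT\setminus\Sg)$ is $\Ran W_+(T,\Om;\PP)$. This follows from Pearson's theorem.
\item If $\eta\in\Sg^{(+)}$, then the range of $E_U(\{\eta\})$ is $\Ran W_+(T,T_\eta)$. Pearson's theorem applies here as well, because near $\eta$ the perturbation $T-T_\eta$ becomes trace class after multiplication by a quadratic polynomial of $T_\eta$.
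\end{enumerate}

\subsection{Related work}
The general scheme is a known one. P.~Deift and B.~Simon \cite{DeS} reduced completeness to the existence of localized inverse wave operators. E.~B.~Davies and B.~Simon \cite{DaS} separated channels by means of asymptotic projections constructed with the trace class method. The fact that the limits of $e^{iAt}Be^{-iAt}$ define a homomorphism, for operators $B$ commuting with $A$ modulo the trace class, underlies the theory of symbols of R.~W.~Carey and J.~D.~Pincus \cite{CP}.

For Hankel operators with jumps, the trace class method was used by J.~S.~Howland \cite{How}. A.~Pushnitski and D.~Yafaev \cite{PY} treated such operators by the smooth method, under a condition like \eqref{eq:log} with exponent greater than $1$.

Lemma~\ref{free} and the existence part of Theorem~\ref{smooth} follow \cite{SY}, and Lemma~\ref{hankel} is an easy special case of Peller's theorem \cite[Chapter~6]{Pe}. We include their proofs. The steps specific to our approach are Lemma~\ref{jumptrace}, Lemma~\ref{apriori}, and the identification of the channels in terms of $U$.

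\subsection{Structure of the paper}
Sect.~2 contains the quoted results and two trace class estimates. The operator $U$ is constructed in Sect.~3, where we also prove (i). Statements (ii) and (iii) are proved in Sect.~4. The main result, Theorem~\ref{main}, is deduced in Sect.~5.

\subsection{Notation}
We write $\mathbf m$ for the normalized Lebesgue measure on $\TT$ and put $\PP_-=I-\PP$. Inner products are linear in the first argument. The open arc running counterclockwise from $\z_1$ to $\z_2$ is $(\z_1,\z_2)$. Derivatives and one-sided limits refer to the variable $x$ in $\z=e^{ix}$. The Sobolev space $\mathbb W^{2,1}$ consists of functions with two derivatives in $L^1$. A bounded function, such as the indicator $\1_\Gamma$ of a set $\Gamma$, is identified with the operator of multiplication by it. The spectral measure of an operator $A$ is $E_A$, and $P^{\rm(ac)}_A$ projects onto its absolutely continuous subspace. The trace class is denoted by $\tc$, and $A\equiv B$ means that $A-B\in\tc$. We abbreviate
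\[
f_t=e^{-iTt}f .
\]
\emph{In Sections 3 and 4 all limits in $t$ are taken as $t\to+\infty$.}

\section{Trace class estimates}

\subsection{Wave operators}
Let $A$ and $B$ be bounded self-adjoint operators, and let $J$ be a bounded operator from the space of $A$ to that of $B$. We set
\[
W_\pm(B,A;J)=\slim_{t\to\pm\infty}e^{iBt}Je^{-iAt}P_A^{\rm(ac)}
\]
whenever the limit exists, and we omit $J$ if $J=I$. It is enough to check convergence on a dense set. The following facts are elementary; see \cite[Chapter~2]{Ya}. A wave operator intertwines $A$ and $B$, and it vanishes if $J$ is compact. If both $W_\pm(B,A;J)$ and $W_\pm(A,B;J^*)$ exist, then they are adjoint to each other.

We rely on the next two theorems.

\begin{theorem}[Pearson \cite{Pea}; see also {\cite[Theorem XI.7]{RS}}]\label{pearson}
If $BJ-JA\in\tc$, then the wave operators $W_\pm(B,A;J)$ and $W_\pm(A,B;J^*)$ exist.
\end{theorem}

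The second pair is covered because $AJ^*-J^*B=-(BJ-JA)^*$.

\begin{theorem}[Rosenblum \cite{Ros1}]\label{rosenblum}
If $\omega\in L^\infty(\TT)$ is real-valued and non-constant, then $T(\omega)$ is absolutely continuous.
\end{theorem}

\subsection{Smooth functions}

\begin{lemma}\label{hankel}
If $\psi\in\mathbb W^{2,1}(\TT)$, then $[\PP,\psi]\in\tc$. In particular,
\begin{equation}\label{eq:prod}
T(a)T(\psi)\equiv T(a\psi)\equiv T(\psi)T(a),\quad a\in L^\infty(\TT).
\end{equation}
\end{lemma}

\begin{proof}
Since $[\PP,\psi]=\PP\psi\PP_--(\PP\bar\psi\PP_-)^*$, it suffices to consider $\PP\psi\PP_-$. In the bases $\{\bar\z^{k+1}\}_{k\ge0}$ and $\{\z^j\}_{j\ge0}$ its matrix is $\{\hat\psi(j+k+1)\}$, where
\[
\hat\psi(n)=-\frac1{n^2}\int_\TT\psi''(\z)\bar\z^n\dm
=-\int_\TT\int_0^\infty\psi''(\z)\,s\,(e^{-s}\bar\z)^n\,ds\dm,\quad n\ge1 .
\]
For $|z|=e^{-s}$, the matrix $\{z^{j+k+1}\}$ has rank one and norm $(2\sinh s)^{-1}$. Hence the trace norm of $\PP\psi\PP_-$ is at most $\|\psi''\|_{L^1}\int_0^\infty s(2\sinh s)^{-1}ds<\infty$.
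\end{proof}

\subsection{Indicators of arcs}

\begin{lemma}\label{jumptrace}
Let $\eta\ne\eta'$, $\chi_1=\1_{(\eta',\eta)}$ and $\chi_2=\1_{(\eta,\eta')}$. Suppose that $v\in L^\infty(\TT)$ and that, for some $\rho>1$,
\[
|v(\eta e^{ix})|+|v(\eta'e^{ix})|=O\big(\big|\ln|x|\big|^{-\rho}\big),\quad x\to0 .
\]
Then $T(v)T(\chi_1)T(\chi_2)\in\tc$.
\end{lemma}

\begin{proof}
The operators $T(\chi_1)$ and $T(\chi_2)=I-T(\chi_1)$ commute. Writing $v=v\chi_1+v\chi_2$, we obtain
\[
T(v)T(\chi_1)T(\chi_2)=\PP(v\chi_1\PP\chi_2)T(\chi_1)+\PP(v\chi_2\PP\chi_1)T(\chi_2).
\]
By symmetry, it suffices to prove that $v\chi_1\PP\chi_2\in\tc$.

Let $2\ell$ be the length of the arc $(\eta',\eta)$. We cut each half of it dyadically. Thus, for $j\ge0$ and $h=2^{-j-2}\ell$, let $\gamma$ be one of the two subarcs on which the distance to an endpoint, measured along the arc, lies between $2h$ and $4h$. Let $\z_0$ be the midpoint of $\gamma$. Then $|\z-\z_0|\le h$ for $\z\in\gamma$. If $\xi=\z_0e^{iy}\in(\eta,\eta')$ with $|y|\le\pi$, then $|y|\ge3h$ and $|\xi-\z_0|\ge2|y|/\pi\ge6h/\pi$.

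By Cauchy's formula, the operator $\1_\gamma\PP\chi_2$ has the integral kernel
\[
\1_\gamma(\z)\frac{\xi}{\xi-\z}\chi_2(\xi)
=\sum_{n=0}^\infty\1_\gamma(\z)(\z-\z_0)^n\,\frac{\xi\chi_2(\xi)}{(\xi-\z_0)^{n+1}} .
\]
The $n$th term defines a rank one operator. Its norm does not exceed $(\pi/6)^n$, since
\[
\mathbf m(\gamma)\int_\TT\frac{\chi_2(\xi)}{|\xi-\z_0|^2}\dm(\xi)
\le\frac h\pi\cdot\frac1\pi\int_{3h}^\infty\frac{\pi^2}{4y^2}\,dy=\frac1{12}.
\]
So the trace norms of the operators $\1_\gamma\PP\chi_2$ are bounded uniformly in $\gamma$. It remains to sum over $\gamma$, using that
\begin{equation}\label{eq:sum}
\sum_\gamma\|v\|_{L^\infty(\gamma)}\le C\sum_{j=0}^\infty(1+j)^{-\rho}<\infty .
\end{equation}
This proves the lemma.
\end{proof}

\section{Asymptotic position}

In this section $\omega$ is any bounded, real-valued, non-constant function, and $T=T(\omega)$.

\subsection{The limit of the shift}

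\begin{theorem}\label{position}
There is a unitary operator $U=U(\omega)$ on $\HH^2$, commuting with $T$, such that
\begin{equation}\label{eq:U}
\slim_{t\to+\infty}e^{iTt}T(\varphi)e^{-iTt}=\varphi(U),\quad \varphi\in C(\TT).
\end{equation}
In particular,
\begin{equation}\label{eq:norm}
\lim_{t\to+\infty}\|\varphi f_t\|=\|\varphi(U)f\|,\quad \varphi\in C(\TT),\ f\in\HH^2 .
\end{equation}
\end{theorem}

\begin{proof}
The shift $V=T(\z)$ satisfies $V^*V=I$ and $V^*TV=T$, and $I-VV^*$ has rank one. Hence $TV-VT=(I-VV^*)TV$ has rank at most one. By Theorems~\ref{pearson} and~\ref{rosenblum}, the operators $e^{iTt}Ve^{-iTt}$ and their adjoints have strong limits $U$ and $U^*$, and $U$ commutes with $T$. Multiplying these limits, we find that $U^*U=I$ and $I-UU^*=W_+(T,T;I-VV^*)=0$.

Since $T(\z^n)=V^n$ and $T(\bar\z^n)=(V^*)^n$ for $n\ge0$, relation \eqref{eq:U} holds for trigonometric polynomials. It extends to $C(\TT)$ by uniform approximation. Finally, \eqref{eq:norm} follows from $\|\varphi f_t\|^2=(T(|\varphi|^2)f_t,f_t)$.
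\end{proof}

The eigenvectors of $U$ are precisely the states that concentrate at a point.

\begin{corollary}\label{conc}
The equality $Uf=\eta f$ holds if and only if $\|(\z-\eta)f_t\|\to0$. In this case $\|af_t\|\to0$ for every $a\in L^\infty(\TT)$ such that $a(\z)\to0$ as $\z\to\eta$.
\end{corollary}

\begin{proof}
Apply \eqref{eq:norm} to $\varphi(\z)=\z-\eta$. For the second claim, note that $|a(\z)|\le\delta+C_\delta|\z-\eta|$ for each $\delta>0$.
\end{proof}

\subsection{Upward jumps}
We now show that no state concentrates at an upward jump or at a point of continuity. No modulus of continuity is needed here. The proof rests on an estimate in the spirit of a radiation condition.

\begin{lemma}\label{apriori}
Suppose that the limits $\alpha_\pm=\omega(\eta\pm0)$ exist and that $\alpha_-\le\alpha_+$. Let $X\subset\RR\setminus\{\alpha_-,\alpha_+\}$ be compact, and let $g\in\HH^2$ be a polynomial. Then the function $u=(T-\lambda-i\varepsilon)^{-1}g$ satisfies
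\begin{equation}\label{eq:apriori}
\int_\TT|\z-\eta|^{-1/3}|u(\z)|^2\dm\le C\big(\|u\|^2+1\big)
\end{equation}
with a constant independent of $\lambda\in X$ and $\varepsilon>0$.
\end{lemma}

\begin{proof}
Write $\z=\eta e^{ix}$, $|x|\le\pi$. Choose $d>0$ and a set $\Gamma=\{\z:0<|x|<x_0\}$, with $x_0\le\pi/2$, such that for all $\lambda\in X$ we have
\[
|\omega-\lambda|\ge d,\quad \sign(\omega-\lambda)=\sign(\alpha_\pm-\lambda)\quad\text{for } 0<\pm x<x_0 .
\]
For $0<r\le1$ put
\[
b_r(\z)=e^{i\theta}(1-r\bar\eta\z)^{-1/3},\qquad
\theta=\begin{cases}
\pi/3,&\lambda<\alpha_-,\\
0,&\alpha_-<\lambda<\alpha_+,\\
-\pi/3,&\lambda>\alpha_+,
\end{cases}
\]
with the principal branch of the power. For $0<|x|<\pi$, the argument of $(1-re^{ix})^{-1/3}$ lies in $(-\pi/6,\pi/6)$ and has the sign of $x$. Therefore, in all three cases,
\begin{equation}\label{eq:signs}
\Re b_r\ge0\ \text{ on }\TT,\qquad
(\omega-\lambda)\Im b_r\ge d\,|\Im b_r|\ \text{ on }\Gamma .
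\end{equation}
For $r=1$ this argument has modulus $(\pi-|x|)/6$, so that
\begin{equation}\label{eq:b1}
|\Im b_1(\z)|\ge\sin(\pi/12)\,|\z-\eta|^{-1/3}\ \text{ on }\Gamma .
\end{equation}
Moreover, $|1-e^{ix}|\le2|1-re^{ix}|$. Hence the functions $b_r$ are bounded uniformly in $r$, both in $L^2(\TT)$ and in $L^\infty(\TT\setminus\Gamma)$.

Let $r<1$. Then $b_ru\in\HH^2$, and so the projection in $g=\PP(\omega-\lambda-i\varepsilon)u$ can be dropped when we pair $g$ with $b_ru$. This gives
\[
\Im(b_ru,g)=\int_\TT\big((\omega-\lambda)\Im b_r+\varepsilon\Re b_r\big)|u|^2\dm .
\]
By \eqref{eq:signs},
\[
d\int_\Gamma|\Im b_r|\,|u|^2\dm
\le\|g\|_{L^\infty}\|b_r\|\,\|u\|+\int_{\TT\setminus\Gamma}|\omega-\lambda|\,|b_r|\,|u|^2\dm
\le C\big(\|u\|+\|u\|^2\big).
\]
Let $r\to1$ and use Fatou's lemma and \eqref{eq:b1}. This bounds the part of the integral in \eqref{eq:apriori} taken over $\Gamma$. On the rest of the circle the weight is bounded.
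\end{proof}

\begin{theorem}\label{up}
If the limits $\omega(\eta\pm0)$ exist and $\omega(\eta-0)\le\omega(\eta+0)$, then $E_U(\{\eta\})=0$.
\end{theorem}

\begin{proof}
Let $g$ and $X$ be as in Lemma~\ref{apriori}, with $X$ a finite union of intervals. Take a continuous function $\varphi$ with $0\le\varphi\le1$ and $\varphi(\eta)=1$, vanishing for $|\z-\eta|\ge\delta$. The function
\[
u_{\lambda,\varepsilon}=(T-\lambda-i\varepsilon)^{-1}g=i\int_0^\infty e^{i\lambda t-\varepsilon t}g_t\,dt
\]
is a Fourier transform in $t$. By Plancherel's theorem and \eqref{eq:norm},
\[
\frac\varepsilon\pi\int_\RR\|\varphi u_{\lambda,\varepsilon}\|^2d\lambda
=2\varepsilon\int_0^\infty e^{-2\varepsilon t}\|\varphi g_t\|^2dt
\longrightarrow\|\varphi(U)g\|^2,\quad\varepsilon\to0 .
\]
For $\lambda\in X$, Lemma~\ref{apriori} gives $\|\varphi u_{\lambda,\varepsilon}\|^2\le C\delta^{1/3}(\|u_{\lambda,\varepsilon}\|^2+1)$. For $\lambda\notin X$ we use $\|\varphi u_{\lambda,\varepsilon}\|\le\|u_{\lambda,\varepsilon}\|$. Since $T$ has no eigenvalues, Stone's formula shows that
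\[
\frac\varepsilon\pi\int_Y\|u_{\lambda,\varepsilon}\|^2d\lambda\longrightarrow\|E_T(Y)g\|^2
\quad\text{for } Y=X \text{ and } Y=\RR\setminus X .
\]
Consequently,
\[
\|E_U(\{\eta\})g\|^2\le\|\varphi(U)g\|^2\le C\delta^{1/3}\|g\|^2+\|E_T(\RR\setminus X)g\|^2 ,
\]
where $C$ does not depend on $\delta$. Let first $\delta\to0$, and then let $X$ increase to $\RR\setminus\{\alpha_-,\alpha_+\}$. We obtain $E_U(\{\eta\})g=0$. Polynomials are dense in $\HH^2$, so the theorem follows.
\end{proof}

\section{Identification of the channels}

\subsection{The smooth part of the symbol}
In this subsection $\omega$ satisfies Condition~\ref{cond}.

\begin{lemma}\label{free}
We have $P^{\rm(ac)}_{\Om}=\1_{\Delta^{(+)}}+\1_{\Delta^{(-)}}$ and
\begin{equation}\label{eq:free}
\slim_{t\to+\infty}\PP e^{-i\Om t}\1_{\Delta^{(-)}}=0,\qquad
\slim_{t\to+\infty}\PP_-e^{-i\Om t}\1_{\Delta^{(+)}}=0 .
\end{equation}
\end{lemma}

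\begin{proof}
Recall that $E_{\Om}(Y)=\1_{\omega^{-1}(Y)}$. On each component of $\Delta^{(\pm)}$ the function $\omega$ is a $C^1$-diffeomorphism onto an interval, so preimages of null sets are null there. By Sard's theorem, $\omega$ maps the rest of $\TT\setminus\Sg$ into a null set. This proves the first claim.

Let either $u\in C_0^\infty(\Delta^{(-)})$ and $n\ge0$, or $u\in C_0^\infty(\Delta^{(+)})$ and $n<0$. For $t>0$ we have $|n+t\omega'|\ge|n|+ct$ on the support of $u$, with some $c>0$. An integration by parts gives
\[
\Big|\int_{-\pi}^{\pi} e^{-i(nx+t\omega)}u\,dx\Big|
\le\int_{-\pi}^{\pi}\Big|\Big(\frac u{n+t\omega'}\Big)'\Big|\,dx
\le\frac1{|n|+ct}\int_{-\pi}^{\pi}\big(|u'|+c^{-1}|u\omega''|\big)\,dx .
\]
The sum of the squares over the relevant $n$ is $O(1/t)$. By density, \eqref{eq:free} follows.
\end{proof}

\begin{theorem}\label{smooth}
The wave operator $W=W_+(T,\Om;\PP)$ exists, and
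\[
W^*W=\1_{\Delta^{(+)}},\qquad WW^*=E_U(\TT\setminus\Sg).
\]
\end{theorem}

\begin{proof}
Let $\varphi\in C_0^\infty(\TT\setminus\Sg)$ be real. Then $\varphi$ and $\omega\varphi$ belong to $\mathbb W^{2,1}(\TT)$, and Lemma~\ref{hankel} shows that
\[
T\PP\varphi-\PP\varphi\Om=\PP\omega[\PP,\varphi]-\PP[\PP,\omega\varphi]\in\tc .
\]
By Theorem~\ref{pearson}, the operators $W_+(T,\Om;\PP\varphi)$ and $W_+(\Om,T;\varphi)$ exist. Since $\varphi$ commutes with $\Om$, the limit defining $W$ exists on all functions $\varphi u$, $u\in L^2(\TT)$. As $\varphi$ varies, these form a dense set. So $W$ exists, and the two operators above equal $W\varphi$ and $\varphi W^*$.

By Lemma~\ref{free}, $\|Wu\|=\lim\|\PP e^{-i\Om t}P_{\Om}^{\rm(ac)}u\|=\|\1_{\Delta^{(+)}}u\|$, which is the first identity. By \eqref{eq:norm},
\[
\|\varphi W^*f\|=\|W_+(\Om,T;\varphi)f\|=\lim\|\varphi f_t\|=\|\varphi(U)f\| .
\]
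Let $\varphi$ tend to $\1_{\TT\setminus\Sg}$ pointwise and boundedly. Then $\|W^*f\|=\|E_U(\TT\setminus\Sg)f\|$, which is the second identity.
\end{proof}

\subsection{The model operator}
The propagation property of $T_\eta$ that we need is already contained in the results above.

\begin{corollary}\label{modelU}
Let $\omega(\eta-0)>\omega(\eta+0)$, and define $\omega_\eta$ by \eqref{eq:model}. Then $U(\omega_\eta)=\eta I$.
\end{corollary}

\begin{proof}
The symbol $\omega_\eta$ satisfies Condition~\ref{cond} with the set $\{\eta,\eta'\}$, and its derivative vanishes off this set. The wave operator in Theorem~\ref{smooth} is therefore zero, so the spectral measure of $U(\omega_\eta)$ is carried by $\{\eta,\eta'\}$. The jump of $\omega_\eta$ at $\eta'$ is upward, and Theorem~\ref{up} excludes this point.
\end{proof}

\subsection{Downward jumps}

\begin{theorem}\label{down}
Let $\omega\in L^\infty(\TT)$ be real-valued, let $\omega(\eta-0)>\omega(\eta+0)$, and let \eqref{eq:log} hold with some $\rho>1$. Then the wave operator $W_\eta=W_+(T,T_\eta)$ exists, is isometric on $\HH^2$, and
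\[
\Ran W_\eta=\Ker(U-\eta I).
\]
\end{theorem}

\begin{proof}
Put $\alpha_\pm=\omega(\eta\pm0)$ and $q(\lambda)=(\lambda-\alpha_+)(\alpha_--\lambda)$. In the notation of Lemma~\ref{jumptrace},
\[
q(T_\eta)=(\alpha_--\alpha_+)^2\,T(\chi_1)T(\chi_2).
\]
Choose a real $\varphi\in C^\infty(\TT)$ that equals $1$ at $\eta$ and vanishes near $\eta'$, and set $J=T(\varphi)q(T_\eta)$. By \eqref{eq:log}, the function $v=(\omega-\omega_\eta)\varphi$ satisfies the hypothesis of Lemma~\ref{jumptrace}. Using also \eqref{eq:prod}, we get
\[
TJ-JT_\eta=\big(TT(\varphi)-T(\varphi)T_\eta\big)q(T_\eta)\equiv T(v)q(T_\eta)\equiv0 .
\]
Thus $W_+(T,T_\eta;J)$ and $W_+(T_\eta,T;J^*)$ exist. Both $T$ and $T_\eta$ are absolutely continuous. Hence the self-adjoint operators $q(T)$ and $q(T_\eta)$ are injective.

\emph{Existence.} Corollaries~\ref{modelU} and~\ref{conc} show that $T(1-\varphi)e^{-iT_\eta t}\to0$ strongly. Therefore
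\[
e^{iTt}e^{-iT_\eta t}q(T_\eta)h\longrightarrow W_+(T,T_\eta;J)h,\quad h\in\HH^2 .
\]
The range of $q(T_\eta)$ is dense, so $W_\eta$ exists. It is isometric, being a strong limit of unitary operators.

\emph{The inclusion $\subset$.} If $f=W_\eta h$, then $\|f_t-e^{-iT_\eta t}h\|\to0$. By Corollaries~\ref{modelU} and~\ref{conc}, it follows that $\|(\z-\eta)f_t\|\to0$, that is, $Uf=\eta f$.

\emph{The inclusion $\supset$.} The subspace $\mathcal K=\Ker(U-\eta I)$ is invariant under $T$. Let $f\in\mathcal K$. The functions $1-\varphi$ and $\omega-\omega_\eta$ tend to zero at $\eta$. Corollary~\ref{conc}, applied to $f$ and to $Tf$, gives
\[
T(1-\varphi)f_t\to0,\qquad (T-T_\eta)f_t\to0,\qquad (T-T_\eta)Tf_t\to0 .
\]
Since $T^2-T_\eta^2=T_\eta(T-T_\eta)+(T-T_\eta)T$, we conclude that
\[
q(T)f_t-J^*f_t=\big(q(T)-q(T_\eta)\big)f_t+q(T_\eta)T(1-\varphi)f_t\longrightarrow0 .
\]
Hence $e^{iT_\eta t}e^{-iTt}q(T)f$ converges to $h=W_+(T_\eta,T;J^*)f$. Equivalently, $q(T)f=W_\eta h$. The restriction of $q(T)$ to $\mathcal K$ is self-adjoint and injective, so the vectors $q(T)f$ are dense in $\mathcal K$. The range of the isometry $W_\eta$ is closed, and therefore it contains $\mathcal K$.
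\end{proof}

\section{Asymptotic completeness. Main result}

\subsection{The theorem}
We can now prove the theorem of \cite{SY}, with $\rho>1$ in place of $\rho>3/2$. The model symbols used there are the functions \eqref{eq:model} with $\eta'=\eta e^{\mp i\varepsilon}$ for $\eta\in\Sg^{(\pm)}$, where $\varepsilon\in(0,2\pi)$. The upper and lower signs below give two separate statements. In each of them, \eqref{eq:log} is imposed only on the jumps of one direction.

\begin{theorem}\label{main}
Let $\omega$ satisfy Condition~\ref{cond}, and let \eqref{eq:log} hold with some $\rho>1$ at every point $\eta\in\Sg^{(\pm)}$. Put $T=T(\omega)$, and define $T_\eta$ by \eqref{eq:model} with an arbitrary $\eta'\ne\eta$. Then:
\begin{enumerate}[\rm(i)]
\item The wave operator $W_\pm(T,\Om;\PP)$ exists and is isometric on $\Ran\1_{\Delta^{(\pm)}}$. Moreover,
\begin{equation}\label{eq:rel}
W_\pm(T,\Om;\PP\1_{\Delta^{(\pm)}})=W_\pm(T,\Om;\PP),\qquad
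W_\pm(T,\Om;\PP\1_{\Delta^{(\mp)}})=0 .
\end{equation}
\item For each $\eta\in\Sg^{(\pm)}$, the wave operator $W_\pm(T,T_\eta)$ exists and is isometric on $\HH^2$.
\item The ranges of $W_\pm(T,\Om;\PP)$ and of the operators $W_\pm(T,T_\eta)$, $\eta\in\Sg^{(\pm)}$, are pairwise orthogonal.
\item These ranges fill the whole space:
\[
\Ran W_\pm(T,\Om;\PP\1_{\Delta^{(\pm)}})\oplus\bigoplus_{\eta\in\Sg^{(\pm)}}\Ran W_\pm(T,T_\eta)=\HH^2 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Replacing $\omega$ by $-\omega$ changes the signs of $T$, $\Om$ and $T_\eta$. It therefore interchanges $W_+$ with $W_-$, as well as $\Delta^{(+)}$ with $\Delta^{(-)}$ and $\Sg^{(+)}$ with $\Sg^{(-)}$. So it suffices to treat the upper sign.

By Theorem~\ref{smooth}, $W=W_+(T,\Om;\PP)$ is a partial isometry with initial space $\Ran\1_{\Delta^{(+)}}$ and range $\Ran E_U(\TT\setminus\Sg)$. Indicators commute with $\Om$, so that $W_+(T,\Om;\PP\1_\Gamma)=W\1_\Gamma$ for every Borel set $\Gamma\subset\TT$. This gives \eqref{eq:rel} and proves (i).

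Theorem~\ref{down} yields (ii) and shows that $\Ran W_+(T,T_\eta)=\Ran E_U(\{\eta\})$ for $\eta\in\Sg^{(+)}$. Thus the ranges in (iii) are spectral subspaces of $U$ that correspond to disjoint sets, and so they are orthogonal. Their sum is the range of
\[
E_U(\TT\setminus\Sg)+\sum_{\eta\in\Sg^{(+)}}E_U(\{\eta\})=I-\sum_{\eta\in\Sg\setminus\Sg^{(+)}}E_U(\{\eta\}).
\]
By Theorem~\ref{up}, the right-hand side equals $I$. This proves (iv).
\end{proof}

\subsection{Two remarks}

\begin{remark}
The rate in \eqref{eq:log} was used only to make the sum in \eqref{eq:sum} converge. Denote the left-hand side of \eqref{eq:log} by $\mu(x)$. Then Theorem~\ref{main} remains true, with the same proof, under the Dini condition $\sum_{j\ge0}\sup_{0<x\le2^{-j}}\mu(x)<\infty$.
\end{remark}

\begin{remark}
By the intertwining property and Theorem~\ref{main}, $T$ is unitarily equivalent to the orthogonal sum of $\Om|_{L^2(\Delta^{(\pm)})}$ and the operators $T_\eta$, $\eta\in\Sg^{(\pm)}$. The spectrum of $T_\eta$ is known to be simple and to fill the interval between $\omega(\eta-0)$ and $\omega(\eta+0)$; see \cite{Ros2,SY2}. So, for the symbols considered here, the multiplicity formula of \cite{SY2} can be recovered from asymptotic completeness and the case of a single arc.
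\end{remark}

\end{document}
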